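\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\cl[1]{{\langle#1\rangle}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\ann{\operatorname{ann}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Ob{\overline{\Omega}}

\title{PBW-deformations and deformations \emph{\`a la Gerstenhaber} of arbitrary graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a PBW theorem over an arbitrary base ring, with no flatness assumption, and we extend to this setting the correspondence between weak PBW-deformations and graded deformations. The usual hypothesis on $\Tor_3$ is replaced by a strictly weaker one. On the other hand, the usual hypothesis turns out to be necessary as soon as one may adjoin generators with zero products. For a finitely presented graded algebra over a field, finitely many Jacobi conditions always suffice, but their number has no computable bound.
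\end{abstract}

\textbf{Mathematics Subject Classification:} 16E40, 16S37, 16S80, 03D35.

\textbf{Keywords:} PBW theorem, deformation theory, identities among relations.

\section*{Introduction}

A graded algebra $A=TV/\cl{R}$ over a ring $k$ can be deformed by adding terms of lower degree to its relations, or by perturbing its product over $k[t]$. E.~Herscovich, A.~Solotar and M.~Su\'arez-\'Alvarez \cite{HSS} proved that the deformed relations satisfying the Jacobi condition in degree $N+1$, called \emph{weak PBW-deformations}, have the PBW property and correspond bijectively, up to equivalence, to the graded deformations of the product. They assume that $k$ and its enveloping algebra over a field of characteristic zero are semisimple, that $R\subseteq V^{\otimes N}$, and that $\Tor_3^A(k,k)$ is concentrated in degree $N+1$. Our aim is to find out what remains true without these assumptions.

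Let us describe the results. There is one Jacobi condition in each degree, and we call a deformation of the relations \emph{$d$-weak} if it satisfies those of degree at most $d$. We show that all the conditions are governed by a graded $A$-bimodule $\Omega$ of identities among the relations, which does not depend on the deformation. For minimal relations, its bimodule of generators is a quotient of $\Tor_3^A(k,k)$, whatever $k$, $V$ and $R$ may be. It follows that the PBW theorem needs no hypothesis on the base ring and no flatness (Theorem \ref{thm:pbw}). Moreover, $\Omega$ need not be generated in degrees at most $d$ for $d$-weak deformations to be PBW. It is enough that its morphisms to $A$ of negative degree be determined in those degrees. Already for quadratic algebras over a field, this holds with $d=3$ for algebras with infinite dimensional $\Tor_3$ (Example \ref{ex:ore}). The bijection of \cite{HSS} extends accordingly (Theorem \ref{thm:bij}), and a closed formula replaces the recursion for the deformed product.

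We then prove a converse (Theorem \ref{thm:converse}). For a quadratic algebra over a semisimple ring it reads as follows: \emph{$\Tor_3^A(k,k)$ is concentrated in degree $3$ if and only if, for every bimodule $W$, all the weak PBW-deformations of $A\oplus W$ have the PBW property.} Here $W$ is placed in degree one and is annihilated by all elements of positive degree. Finally, we consider a single finitely presented algebra over a field, with no homological hypothesis. There is always a $d$ such that its $d$-weak deformations are PBW. However, no algorithm can bound $d$, or decide whether $d=3$ works for a given quadratic algebra (Theorem \ref{thm:finite}). Our criterion for a single algebra is only a sufficient one, and this last result shows that an exact criterion cannot be effective.

The PBW theorem for Koszul algebras is due to A.~Braverman and D.~Gaitsgory \cite{BGa} and to A.~Polishchuk and L.~Positselski \cite{PP}. The $N$-homogeneous case was treated in \cite{FV} over a field and in \cite{BG} over a von Neumann regular ring. T.~Cassidy and B.~Shelton \cite{CS} proved that, over a field, it suffices to check the Jacobi conditions up to the top degree of $\Tor_3^A(k,k)$, when this degree is finite. The closest result to Theorem \ref{thm:pbw} that we know is that of A.~Ardizzoni, P.~Saracco and D.~\c{S}tefan \cite{ASS}, who obtain the same bound over any ring, provided that $V$ and $R$ are projective left modules. Positselski \cite{Po} treats Koszul rings over a base ring, with possibly nonsplit filtrations, under flatness or projectivity assumptions. Smash products are studied in \cite{SW}. What is new in Theorem \ref{thm:pbw} is the absence of such assumptions, together with part (ii). We have not found Theorems \ref{thm:converse} and \ref{thm:finite} in the literature.

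Several of our tools are borrowed. The bimodule $\Omega$ is the analogue for rings of the kernel of a free crossed module \cite{Wh}, and P.~J.~Higgins \cite{Hi} used this construction for symmetric algebras to study the PBW theorem for Lie algebras over commutative rings. The central extension in Subsection \ref{subsec:toger} comes from \cite{CS}, and Proposition \ref{prop:obs} is a form of the principle that the first obstruction is a cocycle \cite{Ge,BGa}. The formula for the product is a variant of the combinatorial star product of S.~Barmeier and Z.~Wang \cite{BW}. The idea of encoding undecidable problems in finitely presented graded algebras goes back to D.~Anick \cite{An}, and the algebras we use generalize \cite[Example 5.2]{CS}.

Section \ref{sec:gen} introduces $\Omega$ and compares it with $\Tor_3$. In Section \ref{sec:def} we define both kinds of deformations and pass from each to the other. Section \ref{sec:main} contains the main theorems, followed by two examples.

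\section{Generalities}
\label{sec:gen}

Rings are associative and unital, and gradings are nonnegative. We fix an arbitrary ring $k$ and write $\otimes$ for $\otimes_k$. Let $S$ be a graded ring with $S_0=k$, and let $R$ be a graded $k$-subbimodule of $S_+=\bigoplus_{n>0}S_n$. We put $I=\cl{R}$ and $A=S/I$, and we denote by $\pi:S\to A$ the projection. The main case is the tensor ring $S=TV$ of a $k$-bimodule $V$, which is always placed in degree one.

Let $L=S\otimes R\otimes S$, let $\partial:L\to I$ be the multiplication map, and write $[r]=1\otimes r\otimes 1$. The elements $\partial(c)c'-c\,\partial(c')$, with $c,c'\in L$, span a graded subbimodule of $\Ker\partial$. We denote by $C$ the quotient of $L$ by this subbimodule. Thus $\partial$ is defined on $C$ and satisfies the \emph{Peiffer identity}
\begin{equation}\label{eq:peiffer}
\partial(c)\,c'=c\,\partial(c'),\qquad c,c'\in C.
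\end{equation}

\begin{definition}
The \emph{bimodule of identities} of $(S,R)$ is $\Omega=\Ker(\partial:C\to I)$. We put $\Ob=\Omega/(S_+\Omega+\Omega S_+)$.
\end{definition}

By \eqref{eq:peiffer}, the ideal $I$ annihilates $\Omega$ on both sides, so $\Omega$ is a graded $A$-bimodule. Induction on the degree shows that it is generated by the components $\Omega_n$ such that $\Ob_n\neq0$. We write $\cl{\Omega_{\le d}}$ for the subbimodule generated by the components of degree at most $d$.

\begin{proposition}\label{prop:tor}
There are a graded group $B$ and exact sequences of graded groups
\begin{gather}
0\to B\to\Ob\to R\cap(S_+I+IS_+)\to0,\label{eq:seq1}\\
\Tor_3^S(k,k)\to\Tor_3^A(k,k)\to B\to\Tor_2^S(k,k)\to\Tor_2^A(k,k).\label{eq:seq2}
\end{gather}
\end{proposition}

\begin{proof}
Let $E=(S_+\otimes_SI)\oplus(I\otimes_SS_+)$, and let $E_0$ be the subgroup spanned by
\[
(s\otimes xs',\,-sx\otimes s')\quad\text{and}\quad(x\otimes x',\,-x\otimes x'),\qquad s,s'\in S_+,\quad x,x'\in I.
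\]
Multiplication induces a map $E/E_0\to I$ with image $S_+I+IS_+$. We define $B$ to be its kernel.

We have $L=R\oplus L^+$, where $L^+=S_+L+LS_+=(S_+\otimes R\otimes S)\oplus(R\otimes S_+)$. The elements defining $C$ lie in $L^+$, so $C=R\oplus C^+$, with $C^+$ the image of $L^+$. Define $\beta:L^+\to E/E_0$ on the two summands by
\[
\beta(s\otimes r\otimes s')=(s\otimes rs',0),\qquad\beta(r\otimes s')=(0,r\otimes s').
\]
Using the first family of generators of $E_0$, we get $\beta(sc)=(s\otimes\partial c,0)$ and $\beta(cs)=(0,\partial c\otimes s)$ for all $s\in S_+$ and $c\in L$. The second family then shows that $\beta$ factors through $C^+$, and it clearly vanishes on $S_+\Omega+\Omega S_+$. The induced map $C^+/(S_+\Omega+\Omega S_+)\to E/E_0$ is bijective, with inverse given by $(s\otimes\partial c,0)\mapsto sc$ and $(0,\partial c\otimes s)\mapsto cs$. Hence $\Ob\simeq\Ker(R\oplus E/E_0\to I)$, and projecting onto $R$ gives \eqref{eq:seq1}.

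By dimension shifting,
\[
\Tor_2^A(k,k)=\Ker(A_+\otimes_AA_+\to A_+),\qquad\Tor_3^A(k,k)=\Tor_1^A(A_+,A_+),
\]
and likewise for $S$. Let $\gamma:E\to S_+\otimes_SS_+$ be the sum of the two maps induced by the inclusion of $I$. It vanishes on $E_0$ and has cokernel $A_+\otimes_AA_+$. So we have an exact sequence
\[
0\to(\Ker\gamma)/E_0\to B\to\Tor_2^S(k,k)\to\Tor_2^A(k,k).
\]
It remains to identify $(\Ker\gamma)/E_0$ with the cokernel of $\Tor_3^S(k,k)\to\Tor_3^A(k,k)$.

Choose a surjection $\epsilon:M\to S_+$ from a graded free right $S$-module, and put $M'=\epsilon^{-1}(I)$ and $M''=\Ker\epsilon$. We identify $M\otimes_SS_+$ with $MS_+$ and $M\otimes_SI$ with $MI$. Let $\mu:M'\otimes_SS_+\to MS_+$ be the multiplication, let $Z=\mu^{-1}(MI)$, and let $Y\subseteq Z$ be spanned by the elements $mx\otimes s$ and $m'\otimes x$, with $m\in M$, $m'\in M'$, $x\in I$ and $s\in S_+$. The module $M/MI$ is free over $A$, and the exact sequence $0\to M'/MI\to M/MI\to A_+\to0$ gives $\Tor_3^A(k,k)=Z/Y$. Similarly, $\Tor_3^S(k,k)=\Ker(M''\otimes_SS_+\to MS_+)$. Define
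\[
\theta:Z\to E,\qquad\theta(\xi)=\bigl((\epsilon\otimes1_I)(\mu\xi),\,-(\epsilon\otimes1_{S_+})(\xi)\bigr).
\]
Then $\gamma\theta=0$ and $\theta(Y)=E_0$.

Given $(e,e')\in\Ker\gamma$, lift $e$ to $\eta\in M\otimes_SI$ and $-e'$ to $\xi\in M'\otimes_SS_+$. The element $\eta-\mu\xi$ maps to zero in $S_+\otimes_SS_+$, so it comes from $M''\otimes_SS_+$. After modifying $\xi$ by an element coming from this group, we have $\mu\xi=\eta$, and then $\theta(\xi)=(e,e')$. Thus $\theta(Z)=\Ker\gamma$.

The image of $\Tor_3^S(k,k)$ in $Z$ lies in $\Ker\theta$. Conversely, if $\theta(\xi)=0$, right exactness shows that $\xi$ comes from some $\xi'\in M''\otimes_SS_+$ and that $\mu\xi$ comes from some $\eta'\in M''\otimes_SI$. The difference between $\xi'$ and the image of $\eta'$ lies in $\Tor_3^S(k,k)$, and $\eta'$ maps into $Y$. Hence the kernel of the surjection $Z/Y\to(\Ker\gamma)/E_0$ is the image of $\Tor_3^S(k,k)$.
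\end{proof}

We say that $R$ is \emph{minimal} if $R\cap(S_+I+IS_+)=0$. This is automatic if $R$ is concentrated in one degree.

\begin{corollary}\label{cor:tor}
If $S=TV$ and $R$ is minimal, then $\Ob$ is the cokernel of the map $\Tor_3^S(k,k)\to\Tor_3^A(k,k)$. If moreover $V$ is flat on one side, then $\Ob\simeq\Tor_3^A(k,k)$.
\end{corollary}

\begin{proof}
We have $S_+=V\otimes S=S\otimes V$. Thus $S_+\otimes_SS_+=V\otimes S_+$ embeds in $S_+$, and $\Tor_2^S(k,k)=0$. If $V$ is flat on one side, then $S_+$ is a flat $S$-module on that side, and $\Tor_3^S(k,k)=\Tor_1^S(S_+,S_+)=0$.
\end{proof}

\begin{definition}
The pair $(S,R)$ satisfies condition $(H_d)$ if every morphism of $A$-bimodules $\Omega\to A$ which is homogeneous of negative degree and vanishes on $\Omega_{\le d}$ is zero.
\end{definition}

Condition $(H_d)$ holds in particular if $\Ob_n=0$ for all $n>d$. So the hypotheses of \cite{HSS} imply $(H_{N+1})$.

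\section{PBW-deformations and deformations \`a la Gerstenhaber of graded rings}
\label{sec:def}

\subsection{PBW-deformations}

Let $T$ be a ring with an exhaustive filtration $0=F^{-1}\subseteq F^0\subseteq F^1\subseteq\cdots$ such that $\gr T=S$. One may take $T=S$ and $F^n=S_{\le n}$. Other choices allow the action of $k$ on the generators to be deformed as well. Given $k$-subbimodules $P_n\subseteq F^n$ whose images in $S_n$ are the $R_n$, we put
\[
J_n=\sum_{i+j+l\le n}F^iP_jF^l,\qquad J=\bigcup_nJ_n,\qquad U=T/J.
\]
The image of $J_n$ in $S_n$ is $I_n$, so there is a canonical surjection $p:A\to\gr U$.

\begin{definition}
The family $P=(P_n)$ is a \emph{lifting} of $R$ if $P_n\cap F^{n-1}\subseteq J_{n-1}$ for all $n$. In this case we put
\[
K_n=(J_n\cap F^{n-1})/J_{n-1},\qquad K=\bigoplus_nK_n.
\]
The \emph{Jacobi condition in degree $n$} is $K_n=0$. We call $U$ a \emph{$d$-weak PBW-deformation} of $A$ if $K_n=0$ for all $n\le d$, and a \emph{PBW-deformation} if $p$ is bijective. Two such rings $U$ and $U'$ are \emph{equivalent} if there is an isomorphism of filtered rings $g:U\to U'$ with $\gr(g)\circ p=p'$.
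\end{definition}

Suppose that $T=S=TV$ and $R\subseteq V^{\otimes N}$, with $N\geq2$. Then only $P_N$ matters, and the lifting condition for it reads $P_N\cap F^{N-1}=0$. The Jacobi conditions of degree at most $N$ are automatic, and the one of degree $N+1$ is $(VP_N+P_NV)\cap F^N\subseteq P_N$. Thus the weak PBW-deformations of \cite{HSS} are our $(N+1)$-weak ones.

If $U$ is $d$-weak, descending induction on $n$ gives
\begin{equation}\label{eq:desc}
J_d\cap F^n=J_n\qquad\text{for all }n\le d.
\end{equation}
The following lemma is well known (\emph{cf.} \cite{BG,ASS}).

\begin{lemma}\label{lem:K}
The ring $U$ is a PBW-deformation if and only if $K=0$.
\end{lemma}

\begin{proof}
The map $p$ is bijective if and only if $J\cap F^n$ and $J_n$ have the same image in $S_n$ for all $n$. By induction on $n$, this means that $J\cap F^n=J_n$ for all $n$. These equalities imply $K=0$, and the converse follows from \eqref{eq:desc}.
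\end{proof}

\begin{proposition}\label{prop:kappa}
For every lifting, $K$ is a graded $A$-bimodule and there is a surjective morphism of graded $A$-bimodules $\kappa:\Omega\to K$.
\end{proposition}

\begin{proof}
Since $F^iJ_nF^l\subseteq J_{i+n+l}$, the group $G=\bigoplus_nJ_n/J_{n-1}$ is a graded $S$-bimodule. The maps $J_n\to S_n$ induce a morphism $\partial_G:G\to I$ with kernel $K$. If $g$ and $g'$ are the classes of $x\in J_m$ and $x'\in J_n$, then $\partial_G(g)g'$ and $g\,\partial_G(g')$ are both the class of $xx'$. So $G$ satisfies the Peiffer identity, and in particular $I$ annihilates $K$.

The lifting condition gives $k$-bimodule maps $R_n\simeq P_n/(P_n\cap F^{n-1})\to G_n$, whose images generate $G$. They extend to a surjection $L\to G$ compatible with $\partial$ and $\partial_G$, which therefore factors through $C$. The inverse image of $K$ in $C$ is $\Omega$.
\end{proof}

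\subsection{Graded deformations in the sense of Gerstenhaber}
\label{subsec:ger}

A \emph{graded deformation} of $A$ is a graded ring $A_t$, with a central nonzerodivisor $t$ of degree one and an isomorphism of graded rings $A_t/tA_t\simeq A$. An \emph{equivalence} is an isomorphism of graded rings which preserves $t$ and induces the identity of $A$. We do not require the underlying group of $A_t$ to be $A[t]$, for the reason given in Example \ref{ex:ideal}.

We recall the Rees correspondence. If $U$ is a filtered ring with an isomorphism $\gr U\simeq A$, then $\mathcal R(U)=\bigoplus_n(F^nU)\,t^n$ is a graded deformation. Conversely, $A_t/\cl{t-1}$ is the direct limit of the injections $t:(A_t)_n\to(A_t)_{n+1}$. It is thus filtered by the groups $(A_t)_n$, its associated graded ring is $A$, and its Rees ring is $A_t$. The two constructions are functorial and mutually quasi-inverse.

Suppose that $S=TV$ and $R\subseteq S_{\ge2}$. We call $A_t$ \emph{split} if the projection $(A_t)_1\to A_1=V$ has a $k$-bimodule section. The deformations considered in \cite{HSS} have underlying $k[t]$-bimodule $A[t]$, so they are all split.

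\subsection{From deformations to weak PBW-deformations}

\begin{proposition}\label{prop:topbw}
Let $A_t$ be a graded deformation, and let $f:T\to A_t/\cl{t-1}$ be a morphism of filtered rings with $\gr f=\pi$. Let $P_n$ be the set of elements of $F^n\cap\Ker f$ whose class in $S_n$ lies in $R_n$. Then $P$ is a lifting with $K=0$, and $f$ induces an isomorphism of filtered rings $U\to A_t/\cl{t-1}$ compatible with the identifications of the associated graded rings with $A$.

If $T=S=TV$ and $R\subseteq S_{\ge2}$, such an $f$ exists if and only if $A_t$ is split.
\end{proposition}

\begin{proof}
Since $\gr f$ is onto, $f$ maps $F^n$ onto the $n$-th term of the filtration of the target. Hence the image of $F^n\cap\Ker f$ in $S_n$ is $I_n$, and that of $P_n$ is $R_n$. Now $J_n\subseteq F^n\cap\Ker f$, and both groups have the same image in $S_n$. By induction they are equal, which proves the first assertion. If $T=TV$, the universal property of $TV$ shows that the morphisms $f$ correspond to the $k$-bimodule sections $V\to(A_t)_1$.
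\end{proof}

\subsection{From weak PBW-deformations to deformations}
\label{subsec:toger}

Let $P$ be a lifting, and consider the graded ring $D=\bigoplus_nF^n/J_n$. The class $t$ of $1\in F^1$ is central, and $D/tD=A$. The kernel of $t:D_{n-1}\to D_n$ is $K_n$. So the $A$-bimodule $\ann(t)$ is $K$ with its degrees lowered by one. If $K=0$, then $D=\mathcal R(U)$ is a graded deformation of $A$.

\begin{proposition}\label{prop:obs}
If $K\ne0$, there is a nonzero morphism of $A$-bimodules $K\to A$ which is homogeneous of negative degree.
\end{proposition}

\begin{proof}
The grading shows that $\bigcap_jt^jD=0$. So there is a largest $j\ge0$ such that $\ann(t)\subseteq t^jD$. We claim that $\ann(t^i)\subseteq t^{j-i+1}D$ for $0\le i\le j$. This is trivial for $i=0$. If $1\le i\le j$ and $t^ix=0$, the inductive hypothesis gives $tx=t^{j-i+2}y$ for some $y$. Then $x-t^{j-i+1}y\in\ann(t)\subseteq t^jD$, and the claim follows.

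In particular $\ann(t^j)\subseteq tD$, so multiplication by $t^j$ is an isomorphism of bimodules $A=D/tD\to t^jD/t^{j+1}D$. The map $\ann(t)\to t^jD/t^{j+1}D$ is nonzero by the choice of $j$. It defines a nonzero morphism $K\to A$ of degree $-j-1$.
\end{proof}

We now make the Jacobi conditions and the deformed product explicit. Suppose that $T=S$, and let $\varphi=\sum_{j\ge1}\varphi^{(j)}:R\to S$, where $\varphi^{(j)}$ is a $k$-bimodule map of degree $-j$. Then $P_n=\{r-\varphi(r):r\in R_n\}$ is a lifting. A tilde will denote the extension of such a map to a morphism of $S$-bimodules $L\to S$. Thus $J_n=(\partial-\tilde\varphi)(L_{\le n})$.

Assume that $\pi$ and $\partial:L\to I$ have additive sections $\sigma:A\to S$ and $h:I\to L$ which preserve degrees. They exist whenever $S$ is an algebra over a field. Put
\[
\Phi_j=\tilde\varphi^{(j)}\circ h\circ(1-\sigma\pi),\qquad\Phi=\sum_{j\ge1}\Phi_j,\qquad\nu=\sum_{i\ge0}\pi\circ\Phi^i:S\to A.
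\]
These sums are finite on each element, because $\Phi_j$ has degree $-j$.

\begin{proposition}\label{prop:formula}
Keep the previous assumptions.
\begin{itemize}
\item[(i)] Let $\omega_\alpha\in\Ker(\partial:L\to I)$ be homogeneous elements of degree at most $d$ whose classes generate $\cl{\Omega_{\le d}}$. Then $U$ is $d$-weak if and only if $\nu\tilde\varphi(\omega_\alpha)=0$ for all $\alpha$.
\item[(ii)] If $U$ is a PBW-deformation, then $\mathcal R(U)$ is equivalent to $A[t]$ with the product $a\times b=ab+\sum_{j\ge1}\psi_j(a,b)t^j$, where
\begin{equation}\label{eq:star}
\psi_j(a,b)=\sum_{l\ge1}\ \sum_{j_1+\dots+j_l=j}\pi\,\Phi_{j_1}\cdots\Phi_{j_l}\bigl(\sigma(a)\sigma(b)\bigr).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For $x\in F^n$ we have $x-\sigma\pi x-\Phi x=(\partial-\tilde\varphi)h(x-\sigma\pi x)\in J_n$. Iterating, we get
\begin{equation}\label{eq:normal}
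x-\sigma\nu(x)\in J_n\qquad\text{for all }x\in F^n.
\end{equation}
Moreover, if $U$ is $d$-weak, then $\sigma(A)\cap J_d=0$. Indeed, by \eqref{eq:desc} the top component of an element of $J_d$ lies in $I$.

Let $n$ be the degree of $\omega_\alpha$. Then $\kappa(\omega_\alpha)$ is the class of $-\tilde\varphi(\omega_\alpha)\in J_n\cap F^{n-1}$. If $\nu\tilde\varphi(\omega_\alpha)=0$, this class is zero by \eqref{eq:normal}. When this holds for all $\alpha$, Proposition \ref{prop:kappa} gives $K_{\le d}=0$. Conversely, if $U$ is $d$-weak, then $\sigma\nu\tilde\varphi(\omega_\alpha)\in\sigma(A)\cap J_d=0$. This proves (i).

If $K=0$, the first paragraph shows that $\sigma$ induces bijections $A_{\le n}\to F^n/J_n$, with inverses induced by $\nu$. They identify $A[t]$ with $D=\mathcal R(U)$. Separating the homogeneous components of $\nu(\sigma(a)\sigma(b))$ gives \eqref{eq:star}.
\end{proof}

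In the setting of \cite{HSS}, the sections may be chosen to be $k$-bimodule maps, and the $\psi_j$ are then Hochschild cochains over $k$. They vanish on pairs of total degree less than $N$. They also satisfy $\sum_i\psi_j(a_i,b_i)=\varphi^{(j)}(r)$ whenever $r=\sum_ia_i\otimes b_i\in R$, with $a_i$ and $b_i$ of positive degree. So \eqref{eq:star} provides normalized cochains in the sense of that article, without recursion.

\section{Main theorems}
\label{sec:main}

\begin{theorem}\label{thm:pbw}
Let $T$ be any filtered ring, let $S=\gr T$, let $R\subseteq S_+$ be a graded $k$-subbimodule, and let $P$ be a lifting of $R$.
\begin{itemize}
\item[(i)] The ring $U$ is a PBW-deformation of $A$ if and only if the Jacobi condition holds in every degree $n$ such that $\Ob_n\ne0$.
\item[(ii)] If $(H_d)$ holds and $U$ is $d$-weak, then $U$ is a PBW-deformation of $A$.
\end{itemize}
If $S=TV$ and $R$ is minimal, it therefore suffices to check the Jacobi conditions in the degrees where $\Tor_3^A(k,k)$ is nonzero. In particular, let $k$ be any ring, $V$ any bimodule and $R\subseteq V^{\otimes N}$. If $\Tor_3^A(k,k)$ is concentrated in degree $N+1$, then every weak PBW-deformation of $A$ is a PBW-deformation.
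\end{theorem}

\begin{proof}
We use Lemma \ref{lem:K} and Proposition \ref{prop:kappa}. The condition in (i) is clearly necessary. If it holds, then $\kappa$ vanishes on a set of generators of $\Omega$, so $K=0$.

For (ii), suppose that $K\neq0$. Composing $\kappa$ with the map of Proposition \ref{prop:obs}, we get a nonzero morphism $\Omega\to A$ of negative degree. It vanishes on $\Omega_{\le d}$ because $K_{\le d}=0$, and this contradicts $(H_d)$. The last assertions follow from Corollary \ref{cor:tor}.
\end{proof}

\begin{theorem}\label{thm:bij}
Let $k$ be any ring, let $T=S=TV$, let $R\subseteq S_{\ge2}$, and assume $(H_d)$. The maps $U\mapsto\mathcal R(U)$ and $A_t\mapsto A_t/\cl{t-1}$ are mutually inverse bijections between the equivalence classes of $d$-weak PBW-deformations of $A$ and those of split graded deformations of $A$. Under the assumptions of Proposition \ref{prop:formula}, the product of $\mathcal R(U)$ is given by \eqref{eq:star}.
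\end{theorem}

\begin{proof}
A $d$-weak $U$ is a PBW-deformation by Theorem \ref{thm:pbw}. So $\mathcal R(U)$ is a graded deformation, and the map $V\to F^1U$ splits it. By Proposition \ref{prop:topbw}, every split graded deformation arises in this way. The Rees correspondence matches the two notions of equivalence.
\end{proof}

\begin{remark}
If $V$ is flat on one side, the nonsplit deformations also come from liftings. Let $V'=(A_t)_1$ and $T=TV'/\cl{t-1}$. The homogeneous ring of this presentation is $TV'/\cl{t}=TV$, and $\Tor_3^{TV}(k,k)=0$. Theorem \ref{thm:pbw} gives $\gr T=TV$, and Proposition \ref{prop:topbw} applies to the natural map $T\to A_t/\cl{t-1}$.
\end{remark}

We turn to the converse. Let $T=S=TV$ and $R\subseteq\bigoplus_{i=2}^NV^{\otimes i}$. For a $k$-bimodule $W$, placed in degree one, put
\[
T_W=T(V\oplus W),\qquad Q=(V\otimes W)\oplus(W\otimes V)\oplus(W\otimes W),\qquad R_W=R\oplus Q.
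\]
The ring $A_W=T_W/\cl{R_W}$ is $A\oplus W$, with $A_+W=WA_+=W^2=0$. Its deformations will be given by liftings of $R_W$ in $T_W$.

\begin{theorem}\label{thm:converse}
For $d\ge N+1$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Ob_n=0$ for all $n>d$.
\item[(b)] For every $k$-bimodule $W$, every $d$-weak PBW-deformation of $A_W$ is a PBW-deformation.
\end{itemize}
More precisely, for each $n>N+1$ there are a bimodule $W$ and a lifting of $R_W$ such that $K_n\simeq\Ob_n$ and $K_m=0$ for all $m\ne n$. If $k$ is a field and $V$ is finite dimensional, so is this $W$.

If $R$ is minimal and $V$ is flat on one side, (a) says that $\Tor_3^A(k,k)$ vanishes in degrees greater than $d$.
\end{theorem}

\begin{proof}
Let us prove that (a) implies (b). We denote by $C_W$ and $\Omega_W$ the bimodules attached to $(T_W,R_W)$. They are graded by the words in the letters $V$ and $W$, and their components indexed by the words $V^n$ are those of $C$ and $\Omega$. Let $X_1\cdots X_n$ be a word containing $W$, with $n>N+1$. Let $H$ be the corresponding component of $C_W/\cl{(\Omega_W)_{\le N+1}}$. It is enough to show that $\partial$ is injective on $H$. For then $\Ob_W$ and $\Ob$ agree in degrees greater than $N+1$, and Theorem \ref{thm:pbw}(i) applies.

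Call $i$ \emph{admissible} if $X_iX_{i+1}\ne VV$. For such an $i$, putting brackets around the factors $i$ and $i+1$ defines a map $s_i:X_1\otimes\dots\otimes X_n\to H$ with $\partial s_i=1$. If $i$ and $j$ are admissible, then $s_i=s_j$. For $|i-j|\ge2$ this is the Peiffer identity, and for $|i-j|=1$ it follows from an identity of the form $[xy]z-x[yz]\in(\Omega_W)_3$. Call this common map $s$. We only have to show that it is onto.

The group $H$ is spanned by the image of $s$ and by elements $u[r]u'$, where $r\in R$ is homogeneous and $u$, $u'$ are products of elements of $V$ and $W$. By symmetry we may assume that $u$ has a factor in $W$. Suppose first that $u=u''w$ with $w\in W$. Then $w[r]$ differs by an element of $(\Omega_W)_{\le N+1}$ from the tensor $wr$ with its first two factors in brackets. So $u[r]u'$ is in the image of $s$. Otherwise $u$ contains an admissible position. Putting brackets there gives $c\in C_W$ with $\partial c=u$, and $u[r]u'=c\,r\,u'$ by \eqref{eq:peiffer}. This is again in the image of $s$.

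We now construct the lifting of the statement, which proves that (b) implies (a). Fix $n>N+1$, and put
\[
C'=C/(\cl{\Omega_{\le n-1}}+\Omega_{>n}),\qquad W=C'/C'_{>n}.
\]
The kernel of $\partial:C'\to I$ is $\Ob_n$, placed in degree $n$. Write $\bar c$ for the class in $W$ of $c\in C'$. The $T$-bimodule $W$ has a product
\[
\bar c\cdot\bar c'=\overline{\partial(c)c'}=\overline{c\,\partial(c')},
\]
which is associative and compatible with the two actions of $T$. Hence $T'=T\oplus W$ is a ring, with $T$ as a subring and $W$ as an ideal. Consider the morphism of $T$-bimodules
\[
\iota:C'\to T',\qquad\iota(c)=\partial c-\bar c.
\]
It is injective, since $\Ob_n$ embeds in $W$. The definition of the product gives $W\iota(c)=\iota(c)W=0$.

We now regard $W$ as a $k$-bimodule concentrated in degree one. Let $\rho:T_W\to T'$ be the ring morphism which is the identity on $k$, $V$ and $W$. Define $\varphi:R_W\to W$ by $\varphi(r)=\overline{[r]}$ for $r\in R$ and $\varphi(x)=\rho(x)$ for $x\in Q$. Let $P$ be the lifting given by $\varphi$, and let $J^0_m\subseteq J_m$ be the part of $J_m$ produced by the elements $x-\varphi(x)$ with $x\in Q$.

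These elements allow us to shorten any tensor of length at least two with a factor in $W$. So $F^mT_W=T_{\le m}+W+J_m^0$ for $m\ge1$. The map $\rho$ vanishes on $J_m^0$ and is the identity on $T\oplus W$. Therefore
\[
\rho(F^mT_W)=T_{\le m}\oplus W,\qquad F^mT_W\cap\Ker\rho=J^0_m\subseteq J_m\qquad(m\geq1).
\]
Since $\rho(r-\varphi(r))=\iota([r])$ for $r\in R$, and $W$ annihilates this element, we have $\rho(J_m)=\iota(C'_{\le m})$. For $m\ge2$ we conclude that
\[
K_m\simeq\frac{\iota(C'_{\le m})\cap(T_{\le m-1}\oplus W)}{\iota(C'_{\le m-1})}\simeq\Ker(\partial:C'_m\to I_m).
\]
This is $\Ob_n$ for $m=n$ and zero otherwise, and $K_0=K_1=0$. Finally, $W$ is a quotient of $L_{\le n}$, which gives the assertion on its dimension. The last sentence of the theorem is Corollary \ref{cor:tor}.
\end{proof}

\begin{remark}
If $A$ is quadratic, so is $A_W$. If $A$ is $N$-homogeneous with $N\ge3$, then $A_W$ has relations in two degrees. One can remain among $N$-homogeneous rings by enlarging the base instead. Filter $T'$ by $T_{\le m}\oplus W$ for all $m\ge0$. Then $\gr T'$ is the tensor ring of $V$ over $k'=k\oplus W$, where the nilpotent ideal $W$ acts on $V$ by zero. The bimodule $\Omega$ is unchanged, and the same computation shows that $\iota([R])$ is a lifting with $K\simeq\Ob_n$.
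\end{remark}

It remains to consider a single algebra over a field $\FF$. We need a family of examples. Let $X$ be a finite dimensional vector space, let $u\in X$, let $\lambda,\mu\in X^*$, and let $g_1,\dots,g_s$ be endomorphisms of $X$. For a possibly empty word $w=x_{i_1}\cdots x_{i_l}$ in the letters $x_1,\dots,x_s$, put $|w|=l$ and $u_w=g_{i_l}\cdots g_{i_1}(u)$. We assume that $\mu(u_w)=1$ for all $w$, and we call $w$ a \emph{solution} if $\lambda(u_w)=0$. Let $V$ be the direct sum of $X$ and the space with basis $a,b,x_1,\dots,x_s$. Let $U$ be the quotient of $TV$ by the relations
\begin{equation}\label{eq:family}
au=0,\qquad ex_i=x_ig_i(e)\quad(e\in X),\qquad eb=\mu(e)\quad(e\in\Ker\lambda).
\end{equation}
Let $A$ be the quadratic algebra obtained by replacing $\mu(e)$ with $0$.

\begin{lemma}\label{lem:family}
The space $\Tor_3^A(\FF,\FF)$ has a homogeneous basis indexed by the solutions, where $w$ has degree $|w|+3$. If there is no solution, every lifting gives a PBW-deformation of $A$. If the shortest solution has length $\ell$, every lifting gives an $(\ell+2)$-weak PBW-deformation, and $U$ is not a PBW-deformation.
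\end{lemma}

\begin{proof}
We first show that the elements $aw$ are left linearly independent over $A$. Complete the letters to a basis of $V$ by a basis of $X$. Define a linear map $TV\to A\otimes\FF\cl{b,x_1,\dots,x_s}$ as follows. A monomial $yay'$, where $y'$ is a word in $b$ and the $x_i$, goes to $\pi(y)\otimes y'$, and all other monomials go to zero. Consider $y_1ry_2$, with $r\in R$ and monomials $y_1$, $y_2$. If $a$ occurs in $y_2$, its image vanishes because $\pi(r)=0$. If not, each of its monomials has a letter of $X$ with no $a$ to its right, so the image vanishes again. The map is thus defined on $A$, and it sends $\alpha aw$ to $\alpha\otimes w$. This proves the independence.

The minimal resolution of the left module $\FF$ begins with $A\otimes R\xrightarrow{d_2}A\otimes V\to A$. We write the elements of $A\otimes R$ as $(\alpha,\beta_1,\dots,\beta_s,\gamma)$, with $\alpha\in A$, $\beta_i\in A\otimes X$ and $\gamma\in A\otimes\Ker\lambda$. Let $m:A\otimes X\to A$ be the multiplication, and let $\theta_i(y\otimes e)=yx_i\otimes g_i(e)$. Then
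\[
d_2(\alpha,\beta_1,\dots,\beta_s,\gamma)=\Bigl(\alpha a\otimes u-\sum_i\theta_i\beta_i\Bigr)+\sum_im(\beta_i)\otimes x_i+m(\gamma)\otimes b.
\]
The module $Z=\Ker m$ contains the elements $z_w=aw\otimes u_w$, since $awu_w=auw=0$. By exactness at $A\otimes V$, every element of $Z$ has the form $\alpha a\otimes u-\sum_i\theta_i\beta_i$ with $\beta_i\in Z$. As $\theta_i(z_w)=z_{wx_i}$, induction on the degree shows that the $z_w$ generate $Z$. They form a basis of $Z$, by the first paragraph and because $u_w\ne0$.

An element of $\Ker d_2$ satisfies $\beta_i,\gamma\in Z$ and $\alpha a\otimes u=\sum_i\theta_i\beta_i$. Comparing coefficients in this basis gives $\alpha=0$ and $\beta_i=0$. Moreover, $\gamma=\sum_w\gamma_wz_w$ lies in $A\otimes\Ker\lambda$ if and only if $\sum_w\lambda(u_w)\gamma_waw=0$, that is, if and only if $\gamma_w=0$ whenever $w$ is not a solution. So $\Ker d_2$ is free on the elements $aw\otimes u_wb$, where $w$ runs over the solutions. This proves the first assertion.

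By Corollary \ref{cor:tor}, $\Omega=0$ if there is no solution, and $\Omega_{\le\ell+2}=0$ otherwise. By Proposition \ref{prop:kappa}, the same holds for $K$. Finally, if $w$ is a solution, then $0=auwb=awu_wb=aw$ in $U$, whereas $aw\ne0$ in $A$. So $p$ is not injective.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\FF$ be a field.
\begin{itemize}
\item[(i)] Suppose that $T$ is a filtered $\FF$-algebra and that $R$ and all the $F^n$ are finite dimensional. Then there is an integer $d$ such that every $d$-weak PBW-deformation of $A$ is a PBW-deformation.
\end{itemize}
Denote by $\delta(A)$ the least such $d\geq0$ for the given presentation. Assume now that $\FF$ has characteristic zero and that $T=TV$, with $k=\FF$.
\begin{itemize}
\item[(ii)] For each $n\ge4$ there is a quadratic algebra $A$ with five generators and four relations such that $\delta(A)=n$.
\item[(iii)] For finite presentations with integer coefficients, it is undecidable whether a given weak PBW-deformation of a quadratic algebra is a PBW-deformation. It is also undecidable whether a given quadratic algebra satisfies $\delta(A)\le3$. No computable function of the presentation bounds $\delta(A)$.
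\end{itemize}
\end{theorem}

\begin{proof}
(i) Choose a homogeneous basis $r_1,\dots,r_s$ of $R$, of degrees $n_1,\dots,n_s$, and representatives $\tilde r_i\in F^{n_i}$. For $f=(f_i)$ in the finite dimensional space $\bigoplus_iF^{n_i-1}$, put
\[
J_n(f)=\sum_i\ \sum_{j+l\le n-n_i}F^j(\tilde r_i-f_i)F^l.
\]
This is the image of a linear map whose matrix depends affinely on $f$. Hence the sets
\[
Z_n=\{f:\dim J_m(f)\le\dim I_{\le m}\text{ for all }m\le n\}
\]
form a descending chain of Zariski closed sets. The chain is constant from some index $d$ on.

Given a lifting $P$, choose $f$ with $\tilde r_i-f_i\in P_{n_i}$. The lifting condition and induction on $n$ give $J_n=J_n(f)$. On the other hand, $\dim J_m=\dim I_{\le m}+\dim K_{\le m}$. So $U$ is $n$-weak if and only if $f\in Z_n$, and (i) follows from Lemma \ref{lem:K}.

(ii) In \eqref{eq:family}, take $X=\FF^2$, $s=1$, $u=(n-3,1)$ and $g_1(\xi,\eta)=(\xi-\eta,\eta)$. Let $\lambda$ and $\mu$ be the first and second coordinates. The only solution is $x_1^{n-3}$. Lemma \ref{lem:family} gives $\delta(A)\ge n$, and together with Theorem \ref{thm:pbw} it gives $\delta(A)\le n$.

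(iii) We use the modified Post correspondence problem. An instance consists of pairs $(y_i,z_i)$, for $1\le i\le s$, of nonempty words in the digits $1$ and $2$. The question is whether $y_1y_{i_1}\cdots y_{i_l}=z_1z_{i_1}\cdots z_{i_l}$ for some $l\ge0$ and some indices $i_1,\dots,i_l$. This problem is undecidable \cite[Section 8.5]{HU}, and we may discard the instances with $y_1=z_1$.

Let $v(y)$ be the integer whose expansion in base $3$ is $y$. The map $v$ is injective. Take $X=\FF^3$, $u=(v(y_1),v(z_1),1)$ and
\[
g_i(\xi,\eta,\zeta)=\bigl(3^{|y_i|}\xi+v(y_i)\zeta,\ 3^{|z_i|}\eta+v(z_i)\zeta,\ \zeta\bigr),\qquad\lambda=\xi-\eta,\qquad\mu=\zeta.
\]
For $w=x_{i_1}\cdots x_{i_l}$ we have $u_w=(v(y_1y_{i_1}\cdots y_{i_l}),v(z_1z_{i_1}\cdots z_{i_l}),1)$. So the solutions $w$ are exactly the solutions of the instance, and the empty word is not one of them.

By Lemma \ref{lem:family}, $U$ is a weak PBW-deformation of $A$. Moreover, each of the statements ``$U$ is a PBW-deformation'' and ``$\delta(A)\le3$'' holds if and only if the instance has no solution. This proves the first two assertions. Each Jacobi condition can be checked by linear algebra over $\mathbb Q$, so a computable bound for $\delta(A)$ would make the first problem decidable.
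\end{proof}

The proof of Theorem \ref{thm:bij} uses $(H_d)$ only to know that $d$-weak deformations are PBW. Its conclusion therefore holds for \emph{every} finitely presented graded algebra $TV/\cl{R}$ over a field, with $R\subseteq(TV)_{\ge2}$ and $d=\delta(A)$.

Our two examples concern the hypotheses of Theorem \ref{thm:pbw}. The first shows that $(H_3)$ is strictly weaker than the condition on $\Tor_3$, and that Theorem \ref{thm:converse} would fail if one only allowed $W=0$.

\begin{example}\label{ex:ore}
Let $A'=TV'/\cl{R'}$ be any quadratic algebra over a field $\FF$, and let $q\in\FF^\times$ be of infinite order. Let $A$ be obtained by adjoining a variable $y$ with $yv=qvy$ for all $v\in V'$, and then central variables $z_1,\dots,z_m$. We claim that this quadratic algebra satisfies $(H_3)$.

Let $C'$ and $\Omega'$ be the bimodules attached to $(TV',R')$. They are the parts of $C$ and $\Omega$ of degree zero in the new variables. The usual mapping cone resolution gives an isomorphism of multigraded spaces $\Tor^A(\FF,\FF)\simeq\Tor^{A'}(\FF,\FF)\otimes\Lambda(y,z_1,\dots,z_m)$. So $\Tor_3^A(\FF,\FF)$ and $\Tor_3^{A'}(\FF,\FF)$ agree in degrees greater than $3$. The isomorphism of Corollary \ref{cor:tor} respects the degree in the new variables. Hence $\Omega$ is generated by $\Omega_3$ and $\Omega'$.

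Let $\tau$ act as $q^n$ on the components of degree $n$ of $TV'$ and $C'$. Define a linear map $\Delta:TV'\to C$ by $\Delta(v)=[yv-qvy]$ and $\Delta(ss')=\Delta(s)s'+\tau(s)\Delta(s')$. Then $\partial\Delta(s)=ys-\tau(s)y$. So for $c\in C'$ the element
\[
\Gamma(c)=yc-\tau(c)y-\Delta(\partial c)
\]
lies in $\Omega$. The Peiffer identity gives $\Gamma(sc)=\tau(s)\Gamma(c)$ and $\Gamma(cs)=\Gamma(c)s$ for $s\in TV'$. As $\Gamma([R'])\subseteq\Omega_3$, we get $\Gamma(C')\subseteq\cl{\Omega_3}$. In particular, $y\omega-q^n\omega y\in\cl{\Omega_3}$ for all $\omega\in\Omega'_n$.

Let $f:\Omega\to A$ have negative degree and vanish on $\Omega_3$. For $\omega\in\Omega'_n$, the element $f(\omega)$ has degree less than $n$ and satisfies $yf(\omega)=q^nf(\omega)y$. But $yx=q^ixy$ for $x\in A'_i[y,z_1,\dots,z_m]$, the element $y$ is not a zero divisor, and $q^i\ne q^n$ for $i<n$. Hence $f(\omega)=0$, and $f=0$.

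Thus every weak PBW-deformation of $A$ is a PBW-deformation. Such deformations exist: one may, for instance, replace $\FF[z_1,\dots,z_m]$ by an enveloping algebra. On the other hand, $\Tor_3^A(\FF,\FF)$ contains $\Tor_3^{A'}(\FF,\FF)$. If $A'$ is an algebra of Lemma \ref{lem:family} with $\lambda=0$ and $s\geq1$, it is nonzero in every degree $n\ge3$, so the criteria of \cite{CS,ASS} involve infinitely many conditions.
\end{example}

\begin{example}\label{ex:ideal}
Let $k$ be a commutative ring, let $\mathfrak a$ be any ideal of $k$, and take $T=S=k[x]$ and $R=\mathfrak ax^N$. This $R$ need not be flat, as the case $k=\ZZ/4\ZZ$, $\mathfrak a=(2)$ shows. The quotient of $L$ by the subbimodule generated by the elements $x[r]-[r]x$ is $R\otimes k[x]\simeq I$. So these elements generate $\Omega$. For any $k$-linear map $\varphi:R\to F^{N-1}$, they are annihilated by $\tilde\varphi$. Therefore $\kappa=0$, and $k[x]/\cl{r-\varphi(r):r\in R}$ is a PBW-deformation of $k[x]/\cl{\mathfrak ax^N}$.

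In particular, $U=\ZZ[x]/\cl{2x^2-1}$ is a PBW-deformation of $A=\ZZ[x]/\cl{2x^2}$. The group $\mathcal R(U)$ is torsion free and $A[t]$ is not. So over a general base the correspondence of Theorem \ref{thm:bij} requires the notion of graded deformation of Subsection \ref{subsec:ger}, and the sections assumed in Proposition \ref{prop:formula} cannot be dispensed with.
\end{example}

\end{document}
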